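# Distribution equivalence and consistent Bayesian graph selection for linear non-Gaussian models with arbitrary confounding and feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear structural equation models whose errors may depend on one another in an arbitrary way along the bidirected edges of a mixed graph. Directed cycles are allowed, and so is confounding between a cause and its direct effect. We determine exactly when two such graphs are distribution equivalent. Each graph has a saturation, computed by bipartite matching, and two graphs are equivalent if and only if their saturations agree up to a reassignment of the equations. Equivalence is therefore decidable in polynomial time for acyclic graphs, and is as hard as graph isomorphism in general. Under explicit generic conditions, one observational distribution determines the equivalence class, and we describe all coefficient matrices compatible with it. For bounded in-degree, a greedy algorithm recovers the class from population moments in polynomial time. For acyclic graphs the characterization extends to models with unconfounded Gaussian errors. Finally, we give a nonparametric Bayesian model under which the posterior probability of the true class tends to one.

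## 1 Introduction

In genomics, epidemiology, economics and many other fields, causal relationships must be learned from observations because experiments are unavailable. The measured variables rarely include all their common causes, and they often influence one another through feedback. Before designing a method for such data, one needs to know which causal structures the data can tell apart.

For directed acyclic graphs (DAGs) with independent errors the answer is well understood; see [14] for a review. Conditional independences determine the skeleton and the v-structures [22]. In a linear structural equation model (SEM) with non-Gaussian errors, the whole DAG is identified [19]. When only some errors are Gaussian, an intermediate class is identified [10]. Chaudhuri, Bhattacharya and Ni [5] characterized this class by Markov equivalence and parental preservation, and proved posterior consistency for it under Gaussian scale mixture errors. They list more general error laws, cycles, and latent confounders or correlated errors as open directions. With cycles but no confounding, non-Gaussian models are identified up to a permutation of their equations [13].

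Confounding has been treated in two ways. The first assumes finitely many latent variables that act *linearly*, so that overcomplete independent component analysis applies [11, 18]. Dai, Albrecht, Spirtes and Zhang [7] recently characterized equivalence in that setting, including cycles.

The second, which we follow, leaves the form of the confounding unrestricted and records by bidirected edges which errors may be dependent. Wang and Drton [23] recover the graph if it is known to be acyclic and *bow-free*, meaning that no variable is confounded with one of its parents. This excludes the instrumental variable model, among others. Tramontano, Drton and Etesami [21] allow bows and determine which coefficients of an acyclic graph are identifiable, but they take the graph as given. To our knowledge, neither the equivalence classes nor a consistent selection method is known for unrestricted mixed graphs. For the Gaussian analogue, partial results on bow-free graphs are given in [15].

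We solve both problems for all mixed graphs.

1. Theorem 4.2 is a necessary and sufficient graphical condition for distribution equivalence.
2. Theorems 4.4 and 4.5 show that a generic distribution determines its class through its sparsest representations, and describe all remaining freedom in the coefficients. Most large acyclic mixed graphs turn out to be identified uniquely, bows included.
3. Theorem 4.8 admits unconfounded Gaussian errors in acyclic graphs. The characterization in [5] is its case without bidirected edges.
4. Theorem 4.9 recovers the class in polynomial time when the in-degree is bounded, with no bound on the amount of confounding.
5. Theorem 5.1 gives posterior consistency for the class.

Several ingredients come from earlier work. Our faithfulness condition on the errors is the genericity condition of [21]. The matrix group in Appendix A was studied for undirected Gaussian models in [9]. Saturation extends the maximal presentation of a transversal matroid [3, 4] to a preordered system of equations, and matching ranks are also central in [7]. Selection by sparsity follows [16], and greedy construction of sparse bases follows [6]. The graph prior adapts the complexity prior of [5].

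Section 2 states the problem and Section 3 the Bayesian model. Sections 4 and 5 give the results on identifiability and consistency, and Section 6 concludes. Proofs are in the appendices.

## 2 Problem formulation

**Preliminaries.** A *mixed graph* $\gamma$ on $[p]=\{1,\dots,p\}$ has directed edges $k\to j$ and bidirected edges $k\leftrightarrow j$ between distinct nodes. A pair may carry any combination of these. The graph is *acyclic* if it has no directed cycle. We write $|\gamma|$ for the number of directed edges and $b(\gamma)$ for the number of bidirected edges, and set
$$F_j=\{j\}\cup\{k:k\to j\},\qquad N_j=\{j\}\cup\{k:k\leftrightarrow j\}.$$
Two sets $S,T\subseteq[p]$ are *separated* if they are disjoint and no bidirected edge joins them. A *district* is a connected component of the bidirected part.

Let $\mathbb R^S$ be the vectors supported in $S$, and $e_j$ the $j$th unit vector. Let $\mathbb R^\gamma$ be the $p\times p$ matrices $W$ whose $j$th row $W_j$ lies in $\mathbb R^{F_j}$ for every $j$. Primes mark objects belonging to a second graph $\gamma'$.

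### 2.1 Structural causal model

The SEM on $\gamma$ is
$$X_j=\sum_{k:\,k\to j}B_{jk}X_k+\epsilon_j,\qquad j\in[p].\tag{1}$$
Equivalently $WX=\epsilon$, where $W=I-B\in\mathbb R^\gamma$ is assumed invertible. The law $Q$ of $\epsilon$ is any member of the set $\mathcal Q(\gamma)$ of laws satisfying
$$\epsilon_S\perp\!\!\!\perp\epsilon_T\quad\text{whenever $S$ and $T$ are separated.}\tag{2}$$
This is the usual Markov property for bidirected graphs [17]. It holds when each error is an arbitrary function of independent hidden variables and only adjacent nodes share them. We call $(B,Q)$ a *representation on $\gamma$* of the law of $X$.

**Definition 2.1 (Faithful errors).** A law $Q\in\mathcal Q(\gamma)$ is *faithful* if $a^T\epsilon$ and $b^T\epsilon$ are independent only when the supports of $a$ and $b$ are separated. It is *$K$-faithful* if $E\|\epsilon\|^{K+2}<\infty$ and the same conclusion already follows from
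$$\operatorname{Cov}\{(a^T\epsilon)^r,\,b^T\epsilon\}=0,\qquad r=1,\dots,K.$$

**Example 2.1.** Let $\epsilon_k=U_k+\sum_{l\leftrightarrow k}U_{\{k,l\}}$, where the $U$'s are independent, nondegenerate and non-Gaussian. By the Darmois–Skitovich theorem [12], no $U$ can enter both of two independent linear forms. The variables $U_k$ thus force disjoint supports, and the variables $U_{\{k,l\}}$ then exclude an edge between the supports. So this law is faithful.

### 2.2 Consistent graph selection

**Definition 2.2 (Distribution equivalence).** Graphs $\gamma$ and $\gamma'$ are *distribution equivalent* if the following holds in both directions: for Lebesgue almost every $B$ on one graph and every error law allowed by that graph, the law of $X$ has a representation on the other graph.

Null sets of coefficients are ignored, as in [7]; Example 4.1 shows why. We write $\mathcal E(\gamma)$ for the set of graphs equivalent to $\gamma$.

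Let $\Gamma$ be either the set of all mixed graphs on $[p]$ or the set of acyclic ones. The data $D_n$ are $n$ independent draws from a law $P^*$ with a representation $(B^*,Q^*)$ on $\gamma^*\in\Gamma$. Our aims are to describe $\mathcal E(\gamma^*)$ and to construct a posterior that concentrates on it.

## 3 Proposed method

### 3.1 Bayesian hierarchical model

Define the complexity of a graph by $c(\gamma)=p^2b(\gamma)+|\gamma|$. Since $|\gamma|<p^2$, this compares bidirected edges first and uses directed edges to break ties. For $n\ge3$ the prior has three parts.

**Graph.** Take $\pi(\gamma)\propto\exp\{-n\lambda_nc(\gamma)\}$ on $\Gamma$, where $\lambda_n=\exp(-\sqrt{\log n})$.

**Coefficients.** Given $\gamma$, draw $B$ uniformly from $\mathcal B_\gamma(\log n)$. Here $\mathcal B_\gamma(M)$ is the set of coefficient matrices on $\gamma$ with $\max|B_{jk}|\le M$ and $|\det(I-B)|\ge1/M$.

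**Errors.** Let $m=\lceil n^{1/(2p)}\rceil$, and divide $\mathbb R$ into $m$ intervals of equal mass under the standard Cauchy density $\varphi$. Let $s(y)\in[m]^p$ index the resulting cell that contains $y\in\mathbb R^p$. Among the probability tables on $[m]^p$ satisfying (2), fix a maximal set $\Theta_\gamma$ whose members are at least $m^{-3p}$ apart in the supremum norm. Draw $\theta$ uniformly from $\Theta_\gamma$, independently of $B$, and use the error density
$$q_\theta(y)=m^p\,\theta_{s(y)}\prod_{j}\varphi(y_j).$$
This law satisfies (2), because it arises from $\theta$ by randomizing each coordinate independently.

An observation has density $f_{B,\theta}(x)=|\det W|\,q_\theta(Wx)$.

### 3.2 Outline of the consistency argument

Let $\mathcal E^*$ be the set of graphs that minimize $c$ among those in $\Gamma$ on which $P^*$ has a representation. A graph with no representation loses more in marginal likelihood than it can gain from the prior. Among the other graphs, the prior favors $\mathcal E^*$ by more than the cost of estimating the error density. The posterior therefore concentrates on $\mathcal E^*$. The next section shows that generically $\mathcal E^*\subseteq\mathcal E(\gamma^*)$.

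## 4 Identifiability

### 4.1 Saturation and faithfulness

Write $k\preceq i$ if $N_k\subseteq N_i$. In that case, adding a multiple of equation $k$ to equation $i$ preserves (2), although it may change the parents of $i$. Saturation records the parents that can be added in this way without enlarging the model.

For $T\subseteq[p]$, let $r_i(T)$ be the size of a largest matching between the equations $\{k:k\preceq i\}$ and the variables in $T$. Equation $k$ may be matched to variable $j$ if $j\in F_k$.

**Definition 4.1 (Saturation).** For $S\subseteq[p]$ put
$$\operatorname{cl}_i(S)=S\cup\{j\notin S:\ r_i(S^c\setminus\{j\})<r_i(S^c)\},\qquad \bar F_i=\operatorname{cl}_i(F_i).$$
The *saturation* $\bar\gamma$ has the bidirected edges of $\gamma$, and an edge $j\to i$ for each $j\in\bar F_i\setminus\{i\}$.

Thus $\bar F_i$ adds to $F_i$ the variables used by every largest matching into $F_i^c$.

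**Definition 4.2 (Faithful representation).** An invertible $W\in\mathbb R^\gamma$ is *regular* if, for all $i$ and $T$, its submatrix with rows $\{k:k\preceq i\}$ and columns $T$ has rank $r_i(T)$. A representation $(B,Q)$ is *faithful* if $I-B$ is regular and $Q$ is faithful.

If no $N_k$ is contained in another, regularity says only that the edge coefficients are nonzero. Both requirements are generic, in the following sense (compare [21] for the errors).

**Proposition 4.1 (Genericity).** *The matrix $I-B$ is regular for almost every $B$. Next, let $\epsilon$ have any law in $\mathcal Q(\gamma)$ with $2p+1$ finite moments. Let $\mathcal Z$ be the set of vectors in $\{0,\dots,2p\}^p$ whose support is a node or a bidirected edge. Let $Y_z\sim\mathrm{Poisson}(t_z)$, $z\in\mathcal Z$, be independent of each other and of $\epsilon$. Then for almost every $t\in(0,\infty)^{\mathcal Z}$, the law of $\epsilon+\sum_zY_zz$ is a $(2p-1)$-faithful member of $\mathcal Q(\gamma)$.*

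*Proof.* See Appendix B.1.

### 4.2 Characterization of the distribution equivalence class

**Theorem 4.2 (Distribution equivalence).** *For any mixed graphs $\gamma,\gamma'$ on $[p]$, the following are equivalent.*

*(a) The graphs are distribution equivalent.*

*(b) Some law has a faithful representation on each of them.*

*(c) There is a permutation $\tau$ of $[p]$ such that, for all $i,j$,*
$$i\leftrightarrow j\text{ in }\gamma\iff\tau(i)\leftrightarrow\tau(j)\text{ in }\gamma',\qquad\text{and}\qquad\bar F'_{\tau(i)}=\bar F_i.\tag{3}$$

*Proof.* See Appendix B.2.

The permutation acts on the equations and their errors, and leaves the variables fixed. Since $\tau(i)\in\bar F_i$, its nontrivial cycles follow directed cycles of $\bar\gamma$. Every equivalent graph is therefore reached by saturating, reassigning equations along disjoint directed cycles, and deleting edges without changing the saturation.

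**Example 4.1 (An instrument).** Take $1\to2\to3$ with $2\leftrightarrow3$. Then $\bar F_1=\{1\}$ and $\bar F_2=\bar F_3=\{1,2,3\}$. The same sets arise if the directed part is $1\to3\to2$ or $2\leftarrow1\to3$, so these three graphs are equivalent. The first cannot represent the laws on the third with $B_{21}=0\ne B_{31}$ and $X_1$ nondegenerate. Definition 2.2 disregards exceptions of this kind.

**Example 4.2 (A bidirected edge that moves).** Take $1\to2$ with $2\leftrightarrow1\leftrightarrow3$. The saturated sets are $\{1,2,3\}$, $\{1,2\}$ and $\{3\}$. With $\tau$ exchanging 1 and 2, this graph is equivalent to $2\to1$ with $1\leftrightarrow2\leftrightarrow3$.

**Corollary 4.3 (Deciding equivalence).** *Equivalence is decidable in polynomial time if at least one of the two graphs is acyclic. For general mixed graphs, the problem is polynomial-time equivalent to graph isomorphism.*

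*Proof.* See Appendix B.3.

The next result places no faithfulness requirement on competing representations.

**Theorem 4.4 (Sparsest representations).** *If $(B^*,Q^*)$ is faithful, then $\mathcal E^*\subseteq\mathcal E(\gamma^*)$.*

*Proof.* See Appendix B.4.

### 4.3 Identified equations and causal effects

Write $k\trianglelefteq i$ if $N_k\subseteq N_i$ and $\bar F_k\subseteq\bar F_i$. In this subsection $P$ has a faithful representation $(B,Q)$ on $\gamma$, with nonzero coefficients on all directed edges. Call $B'$ *compatible* if it occurs in a representation of $P$ on some graph in $\mathcal E(\gamma)$.

**Theorem 4.5 (Compatible coefficients).** *A matrix $B'$ with zero diagonal is compatible if and only if $I-B'$ is a row permutation of $A(I-B)$, for some invertible $A$ with $A_{ik}=0$ unless $k\trianglelefteq i$.*

The total effect of $X_u$ on $X_k$ is $(W^{-1})_{ku}/(W^{-1})_{uu}$.

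**Corollary 4.6 (Parental preservation).** *Let $\gamma$ be acyclic. All compatible matrices give node $u$ the same equation, and the same total effects on all variables, if and only if $u$ is comparable to no other node under $\trianglelefteq$. In particular this holds for every unconfounded node, however the other nodes are confounded.*

**Corollary 4.7 (Unique identifiability).** *The matrix $B$ is the only compatible one if and only if $\gamma$ is acyclic and*
$$\Big|\bigcup_{k\in J}F_k\setminus F_i\Big|>|J|\quad\text{for all $i$ and all nonempty }J\subseteq\{k\ne i:k\preceq i\}.\tag{4}$$
*In that case $\mathcal E(\gamma)=\{\gamma\}$.*

*Proof.* These three statements are proved in Appendix B.5.

**Remark 4.1.** Condition (4) is vacuous when no $N_k$ is contained in another. With no bidirected edges this recovers [19]. It also covers any DAG on four nodes whose errors are confounded along a four-cycle, even if every confounded pair forms a bow. For a uniformly random bidirected part, $N_k\subseteq N_i$ has probability at most $(3/4)^{p-2}$ when $k\neq i$. Hence all but a fraction $p^2(3/4)^{p-2}$ of acyclic mixed graphs are uniquely identifiable.

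### 4.4 Gaussian and non-Gaussian errors together

Let $\gamma$ be acyclic and let $\mathcal G$ be a set of nodes that meet no bidirected edge. The model $(\gamma,\mathcal G)$ requires the errors in $\mathcal G$ to be nondegenerate Gaussian. Equivalence of such pairs is defined as in Definition 2.2.

Let $\gamma_{\mathcal G}$ be the DAG consisting of the directed edges of $\gamma$ that point into $\mathcal G$, together with all edges $k\to j$ such that $k<j$ and $k,j\notin\mathcal G$.

**Theorem 4.8 (Mixed errors).** *Two such pairs $(\gamma,\mathcal G)$ and $(\gamma',\mathcal G')$ are distribution equivalent if and only if*

1. *$\mathcal G=\mathcal G'$;*
2. *some permutation $\tau$ of $\mathcal G^c$ satisfies (3) for all $i,j\notin\mathcal G$;*
3. *$\gamma_{\mathcal G}$ and $\gamma'_{\mathcal G}$ are Markov equivalent.*

*In that case the two graphs have the same districts.*

*Proof.* See Appendix B.6.

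Without bidirected edges, acyclicity forces $\tau$ to be the identity, and the second condition becomes the parental preservation of [5].

### 4.5 Recovering the class in polynomial time

For $w\in\mathbb R^p$, let $C(w)$ be the $p\times K$ matrix with columns $\operatorname{Cov}\{X,(w^TX)^r\}$, $r=1,\dots,K$. Define
$$\omega(w)=p^2\operatorname{rank}C(w)+|\operatorname{supp}w|-1.$$
The rank measures how confounded a candidate equation is, without reference to the other equations. Given $d<p$, proceed as follows.

1. For $t=1,\dots,p$, choose $w_t$ to minimize $\omega$ among vectors that have at most $d+1$ nonzero entries and lie outside the span of $w_1,\dots,w_{t-1}$.
2. Reorder and rescale these vectors to form the rows of a matrix with unit diagonal. Read the directed edges from its support.
3. With the new numbering, draw $i\leftrightarrow j$ for $i\neq j$ whenever $w_j^TC(w_i)\ne0$.

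**Theorem 4.9 (Greedy recovery).** *Suppose that $I-B^*$ is regular, $Q^*$ is $K$-faithful, and every node of $\gamma^*$ has at most $d$ parents. Then the output belongs to $\mathcal E(\gamma^*)$. For fixed $d$, it can be computed from the population moments in a number of operations polynomial in $p$ and $K$. An operation is an exact arithmetic step, a comparison, or the extraction of a real root of a univariate polynomial.*

*Proof.* See Appendix B.7.

By Proposition 4.1, $K=2p-1$ suffices generically.

## 5 Posterior graph selection consistency

**Distributional assumptions.** We keep $p$ fixed and assume the following.

**(A1)** $P^*$ has a bounded density $f^*$, and $\int|f^*(x+t)-f^*(x)|\,dx\le C\|t\|^\alpha$ for some $C,\alpha>0$ and all $t$.

**(A2)** There is an integer $L\ge2$ with $E\|X\|^{L+1}<\infty$ and the following property. For any $p\times p$ matrices $U$ and $V$, the vectors $UX$ and $VX$ are independent whenever $\operatorname{Cov}\{g(UX),h(VX)\}=0$ for all monomials $g,h$ with $\deg g+\deg h\le L$.

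Assumption (A1) permits skewed, multimodal and discontinuous densities. Lemma C.1 shows that (A2) holds if $Q^*$ is $K$-faithful for some $K$, which allows polynomial tails. It also holds for every law with an exponential moment. The prior does not use $\alpha$, $K$ or $L$.

**Theorem 5.1 (Posterior consistency).** *Under (A1) and (A2), with $P^*$-probability tending to one,*
$$\Pr(\gamma\notin\mathcal E^*\mid D_n)\le e^{-n\lambda_n/2}.$$
*If $(B^*,Q^*)$ is also faithful, then $\Pr\{\gamma\in\mathcal E(\gamma^*)\mid D_n\}\to1$ in $P^*$-probability.*

*Proof.* See Appendix C.

The first assertion needs no faithfulness. For example, if $\Gamma$ is the acyclic class and the errors are independent, then $\mathcal E^*$ consists of the sparsest DAGs representing $P^*$, whichever errors are Gaussian. This is the target in [5], reached here under different conditions and without assuming in advance that confounding is absent.

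## 6 Conclusion

The equivalence class of a linear SEM with unrestricted confounding and feedback is determined by its saturation. Generically this class can be recovered from observational data, and by Theorem 4.2 it cannot be refined without further assumptions.

The results have limits. Faithfulness of the errors can fail under Gaussian confounding, or when a single linear confounder acts on three or more nodes. The theory of [7] is suited to the latter situation. Theorem 4.9 concerns population moments, and Theorem 5.1 concerns fixed $p$ and a prior chosen for its theoretical properties. We have not studied posterior computation. Finite-sample guarantees for growing $p$ remain open.

## Appendix A: Some properties of the model

Fix $\gamma$, and let
$$\mathcal A=\{A\text{ invertible}:A_{ik}=0\text{ unless }k\preceq i\}.$$
Since $\preceq$ is reflexive and transitive, the matrices with this zero pattern form an algebra, and $\mathcal A$ is a group. The same holds with $\trianglelefteq$ in place of $\preceq$.

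For invertible $W$ put $V_i=\operatorname{span}\{W_k:k\preceq i\}$. These spaces are unchanged when $W$ is replaced by $AW$ with $A\in\mathcal A$.

The Leibniz formula shows that the rank of any submatrix of $W\in\mathbb R^\gamma$ is at most the corresponding matching number, with equality for almost every $W$. So almost every $W$ is regular.

For regular $W$ we have $\dim(V_i+\mathbb R^S)=|S|+r_i(S^c)$, and hence
$$\operatorname{cl}_i(S)=\{j:e_j\in V_i+\mathbb R^S\}.\tag{5}$$
Thus $\operatorname{cl}_i$ is monotone and idempotent, and $\operatorname{cl}_k(S)\subseteq\operatorname{cl}_i(S)$ when $k\preceq i$.

**Lemma A.1.** *For $A\in\mathcal A$, the map $\epsilon\mapsto A\epsilon$ preserves $\mathcal Q(\gamma)$ and preserves faithfulness.*

*Proof.* Suppose $k\preceq i$, $l\preceq j$ and $l\in N_k$. Then $l\in N_i$, so $i\in N_l\subseteq N_j$. Consequently the downward closures of separated sets are separated. Since $(A\epsilon)_S$ depends only on errors in the downward closure of $S$, property (2) is preserved.

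If $\epsilon$ is faithful and $a^TA\epsilon\perp\!\!\!\perp b^TA\epsilon$, then $a^TA$ and $b^TA$ have separated supports. Multiplying on the right by $A^{-1}\in\mathcal A$ keeps each support within its downward closure. So $a$ and $b$ have separated supports. ∎

**Lemma A.2.** *Let $W$ be regular, and let $\sum_{k\preceq i}c_kW_k$ be supported in $S$. Then $\bar F_k\subseteq\operatorname{cl}_i(S)$ whenever $c_k\ne0$.*

*Proof.* By the properties following (5), it suffices to show $F_k\subseteq\operatorname{cl}_i(S)$. Suppose $j\in F_k\setminus\operatorname{cl}_i(S)$.

The submatrix with rows $\{l:l\preceq i\}$ and columns $S^c$ has rank $r=r_i(S^c)$. Deleting column $j$ leaves rank $r$, because $j\notin\operatorname{cl}_i(S)$. Deleting row $k$ as well still leaves rank $r$, because on $S^c$ this row is a combination of the others. So there is a matching of size $r$ avoiding both $k$ and $j$. Adding the pair $(k,j)$ gives a matching of size $r+1$, a contradiction. ∎

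**Lemma A.3.** *The graphs $\gamma$ and $\bar\gamma$ have the same functions $r_i$ and the same sets $\bar F_i$. A Borel set $E$ of matrices with $\mathcal AE=E$ has full measure in $\mathbb R^\gamma$ if and only if it has full measure in $\mathbb R^{\bar\gamma}$.*

*Proof.* Let $\gamma^+$ be obtained by adding one edge $j\to i$ with $j\in\bar F_i\setminus F_i$. Since $W_i\in\mathbb R^{F_i}$, equation (5) shows that, for almost every choice of the rows other than $i$, some combination $v$ of the rows $k\preceq i$, $k\ne i$, agrees with $e_j$ outside $F_i$. By Cramer's rule, $v$ can be taken to be a rational function of those rows.

Map $(W,t)\in\mathbb R^\gamma\times\mathbb R$ to the matrix $W^+\in\mathbb R^{\gamma^+}$ obtained by adding $tv$ to row $i$. With the other rows fixed, this is a linear bijection of determinant one. It therefore preserves Lebesgue measure. Since $W^+\in\mathcal AW$, Fubini's theorem gives the assertion about $E$ for $\gamma$ and $\gamma^+$.

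For almost every $(W,t)$, both $W$ and $W^+$ are regular for their graphs, and they have the same spaces $V_l$. So the two graphs have the same $r_l$ and $\operatorname{cl}_l$ for all $l$. As $\operatorname{cl}_i(F_i\cup\{j\})=\bar F_i$, they also have the same saturation. Now add the remaining edges one at a time. ∎

Define the triple
$$\Phi(\gamma)=\Big(b(\gamma),\ \sum_{i,T}r_i(T),\ \sum_i|\bar F_i|\Big).$$
By Lemma A.3, graphs satisfying (3) have the same $\Phi$.

**Lemma A.4.** *Suppose a law has a faithful representation on $\gamma$ with matrix $W$, and any representation on $\gamma'$ with matrix $W'$.*

*(i) We have $b(\gamma)\le b(\gamma')$. In case of equality, there are an isomorphism $\tau$ of the bidirected parts and $A\in\mathcal A$ with nonzero diagonal such that $W'_{\tau(i)}=(AW)_i$ for all $i$. Moreover,*
$$r_i\le r'_{\tau(i)},\qquad\text{and}\qquad\bar F_k\subseteq\operatorname{cl}_i(F'_{\tau(i)})\ \text{ whenever }A_{ik}\ne0.\tag{6}$$

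*(ii) We have $\Phi(\gamma)\le\Phi(\gamma')$ lexicographically. In case of equality, $\tau$ satisfies (3), and $A_{ik}=0$ unless $k\trianglelefteq i$.*

*Proof.* (i) The matrix $W'W^{-1}$ is invertible, so some permutation $\tau$ makes all its entries $(\tau(i),i)$ nonzero. Let $A_i$ be its row $\tau(i)$. Then $\epsilon'_{\tau(i)}=A_i\epsilon$ and $A_{ii}\ne0$.

If $\tau(j)\notin N'_{\tau(i)}$, faithfulness shows that $A_i$ and $A_j$ have separated supports, and in particular $j\notin N_i$. So $\tau$ maps bidirected edges to bidirected edges. This gives the inequality, and in case of equality $\tau$ is an isomorphism.

In that case let $A_{ik}\ne0$ and $j\notin N_i$. The supports of $A_i$ and $A_j$ are separated and contain $k$ and $j$ respectively, so $j\notin N_k$. Hence $k\preceq i$, and $A\in\mathcal A$.

The rows $W'_{\tau(k)}$, $k\preceq i$, span $V_i$. Their restriction to the columns $T$ thus has rank $r_i(T)$, and this rank is at most $r'_{\tau(i)}(T)$. The second part of (6) is Lemma A.2 applied to $(AW)_i$.

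(ii) Suppose the first coordinates of $\Phi$ agree. Then (6) orders the second coordinates. If these also agree, then $r_i=r'_{\tau(i)}$ for all $i$, so $\operatorname{cl}_i(F'_{\tau(i)})=\bar F'_{\tau(i)}$. Taking $k=i$ in (6) gives $\bar F_i\subseteq\bar F'_{\tau(i)}$, which orders the third coordinates. If they agree too, all these inclusions are equalities, and (6) gives the last claim. ∎

**Remark A.1.** These proofs use only the linear independence of the rows of $W$. They apply unchanged to the rows indexed by a union of districts, with the sums in $\Phi$ restricted to those rows. In Lemma A.4 one then assumes that the two sets of rows span the same space, and replaces $W'W^{-1}$ by the matrix expressing one set in terms of the other.

**Lemma A.5.** *Let $\gamma$ be acyclic. If $j\in\bar F_i$ and $j$ is not an ancestor of $i$, then $j\trianglelefteq i$.*

*Proof.* Assume $j\ne i$ and take a regular $W$. By (5), some $v=\sum_{k\preceq i}c_kW_k$ is supported in $F_i\cup\{j\}$ and has $v_j=1$.

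Choose a causal order in which $j$ follows $i$, and hence follows all of $F_i$. In this order $W$ is triangular with nonzero diagonal. The last $k$ with $c_k\ne0$ is therefore the last element of the support of $v$, which is $j$. So $j\preceq i$, and Lemma A.2 with $S=\bar F_i$ gives $\bar F_j\subseteq\bar F_i$. ∎

## Appendix B: Proofs regarding identifiability

### B.1 Proof of Proposition 4.1

Almost every $W\in\mathbb R^\gamma$ is regular, and regularity is invariant under rescaling rows. This gives the first claim.

No $z\in\mathcal Z$ has support meeting two separated sets, so the perturbed law satisfies (2). For random variables $U,V$, let $\kappa_s(U,V)$ be the joint cumulant of $V$ and $s$ copies of $U$. Then
$$\operatorname{Cov}(U^r,V)=\sum_{s=1}^r\binom rs\kappa_s(U,V)\,EU^{r-s}.$$
The conditions in Definition 2.1 for the perturbed law are therefore equivalent to
$$\kappa_r(a^T\epsilon,b^T\epsilon)+\sum_{z}t_z(a^Tz)^r(b^Tz)=0,\qquad r=1,\dots,2p-1.\tag{7}$$

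Suppose the supports of $a$ and $b$ are not separated, so that $a_kb_l\ne0$ for some $l\in N_k$. On $\mathbb R^{\{k,l\}}$, the polynomials $(a^Tz)^r(b^Tz)$ are nonzero and homogeneous, with distinct degrees at most $2p$. They are thus linearly independent on the grid $\{0,\dots,2p\}^{\{k,l\}}$. So (7) confines $t$ to an affine subspace of codimension $2p-1$.

Pairs of unit vectors $(a,b)$ form a set of dimension $2p-2$. Hence the semialgebraic set of all such triples $(a,b,t)$ has dimension at most $|\mathcal Z|-1$. Its projection to $t$ is a null set. ∎

### B.2 Proof of Theorem 4.2

Faithful error laws exist by Example 2.1, and almost every $I-B$ is regular. Under either (a) or (b), Lemma A.4 therefore applies in both directions. Thus $\Phi(\gamma)=\Phi(\gamma')$, and (c) follows.

Assume (c), and let $\Pi$ be the permutation matrix with $(\Pi W')_i=W'_{\tau(i)}$. Then $\Pi\mathcal A'\Pi^{-1}=\mathcal A$ and $\Pi\mathbb R^{\bar\gamma'}=\mathbb R^{\bar\gamma}$.

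Let $E'$ be the semialgebraic set of products $A'(I-B')$, with $A'\in\mathcal A'$ and $I-B'$ regular for $\gamma'$. It has full measure in $\mathbb R^{\gamma'}$, because $\mathcal A'$ contains the invertible diagonal matrices. By Lemma A.3 it has full measure in $\mathbb R^{\bar\gamma'}$. So the $\mathcal A$-invariant set $\Pi E'$ has full measure in $\mathbb R^{\bar\gamma}$, and by the same lemma in $\mathbb R^\gamma$.

Using invariance under rescaling rows, we conclude that for almost every $B$ we can write $I-B=\Pi A'(I-B')$ with $I-B'$ regular. Then
$$(I-B')X=(A')^{-1}\Pi^{-1}\epsilon.$$
By Lemma A.1, this vector has law in $\mathcal Q(\gamma')$ for every $Q\in\mathcal Q(\gamma)$, and that law is faithful if $Q$ is. This proves (b), and by symmetry (a). ∎

### B.3 Proof of Corollary 4.3

The saturation requires $O(p^2)$ maximum matchings. Condition (3) is then an isomorphism problem for graphs with vertices colored by the sets $\bar F_i$, which reduces to ordinary graph isomorphism. Conversely, if all directed edges are present, every $\bar F_i$ equals $[p]$ and (3) is isomorphism of the bidirected parts.

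Now let $\gamma$ be acyclic, and label each node by $(\bar F_i,|N_i|)$. Suppose distinct nodes $i,j$ have the same label. One of them, say $j$, is not an ancestor of the other. Lemma A.5 gives $N_j\subseteq N_i$, so $N_j=N_i$.

Every label-preserving permutation is therefore an automorphism of the bidirected part of $\gamma$. It suffices to choose any one label-preserving bijection to the nodes of $\gamma'$, if there is one, and to check (3) for it. ∎

### B.4 Proof of Theorem 4.4

Write $\gamma=\gamma^*$ and $W=I-B^*$, and put $d_i=\dim(V_i+\mathbb R^{F_i})-\dim V_i$.

*A sparse representation.* Choose $\tilde W\in\mathcal AW\cap\mathbb R^\gamma$ with the fewest nonzero entries. Let $S_i\subseteq F_i$ be the support of its $i$th row.

If $V_i\cap\mathbb R^{S_i}$ had dimension at least two, it would contain a nonzero combination of the rows $\tilde W_k$ with $k\preceq i$, $k\ne i$. Subtracting a multiple of this vector from $\tilde W_i$ would remove an entry, contrary to minimality. So the dimension is one, and
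$$|S_i|-1=\dim(V_i+\mathbb R^{S_i})-\dim V_i\le d_i.$$

Permute and rescale the rows of $\tilde W$ to obtain a unit diagonal. By Lemma A.1 this gives a representation of $P^*$ with $b(\gamma)$ bidirected edges and at most $\sum_id_i$ directed edges. If $\gamma$ is acyclic, then $\tilde W$ is triangular and invertible, so no permutation is needed and the new graph is acyclic.

*Comparison.* Let $\gamma'\in\mathcal E^*$. By Lemma A.4 and the construction above, $b(\gamma')=b(\gamma)$ and $|\gamma'|\le\sum_id_i$. Take $\tau$ and $A$ from Lemma A.4, and put $T_i=F'_{\tau(i)}$. By (5) and (6),
$$V_i+\mathbb R^{F_i}\subseteq V_i+\mathbb R^{T_i}.\tag{8}$$
The nonzero vector $(AW)_i$ lies in $V_i\cap\mathbb R^{T_i}$, so (8) gives $d_i\le|T_i|-1$. Summing over $i$ forces equality in each of these inequalities, and hence in (8). Thus $\operatorname{cl}_i(T_i)=\bar F_i$ for all $i$.

In particular $T_k\subseteq\bar F_k$ for all $k$. So $r'_{\tau(i)}$ is bounded by the corresponding matching function of $\bar\gamma$, which is $r_i$ by Lemma A.3. With (6), this gives $r'_{\tau(i)}=r_i$. Therefore $\bar F'_{\tau(i)}=\operatorname{cl}_i(T_i)=\bar F_i$, and (3) holds. ∎

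### B.5 Proofs of Theorem 4.5 and its corollaries

*Theorem 4.5.* Equivalent graphs have the same $\Phi$, so necessity is Lemma A.4(ii).

Conversely, a matrix $A$ as stated belongs to $\mathcal A$, and $AW\in\mathbb R^{\bar\gamma}$. Suppose $(I-B')_{\tau(i)}=(AW)_i$ for all $i$. The unit diagonal gives $\tau(i)\in\bar F_i$. Define $\gamma'$ by $F'_{\tau(i)}=\bar F_i$, with the bidirected edges transported by $\tau$. It satisfies (3) by Lemma A.3, and $B'$ occurs in a representation of $P$ on it by Lemma A.1. ∎

*Corollary 4.6.* Suppose $u$ is comparable to no other node. Let $R$ consist of the nodes other than $u$ and its descendants.

We claim that $\bar F_l\subseteq R$ for $l\in R$. A node $j\in\bar F_l\setminus R$ is not an ancestor of $l$, so $j\trianglelefteq l$ by Lemma A.5. Its parents then also lie in $\bar F_l$. Following a directed path backward to $u$ gives $u\trianglelefteq l$, a contradiction. Lemma A.5 also gives $\bar F_u\subseteq R\cup\{u\}$.

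For a compatible matrix, take $\tau$ and $A$ from Lemma A.4(ii). Since $\tau(i)\in\bar F_i$, we get $\tau(R)=R$ and then $\tau(u)=u$. Row $u$ and column $u$ of $A$ vanish off the diagonal, and the unit diagonal of $W'$ gives $A_{uu}=1$. So row $u$ of $W$ and column $u$ of $W^{-1}$ are unchanged.

Conversely, let $k\trianglelefteq i$ with $k\ne i$. For small $t\ne0$, add $tW_k$ to $W_i$ and rescale that row. The result is compatible by Theorem 4.5. It changes equation $i$. It also replaces column $k$ of $W^{-1}$ by $W^{-1}(e_k-te_i)$, which changes the total effects of $k$. ∎

*Corollary 4.7.* We first show that (4) holds exactly when no two distinct nodes are comparable under $\trianglelefteq$.

Under (4), Hall's theorem matches all equations $k\preceq i$, $k\ne i$, into $F_i^c\setminus\{j\}$, for any $j$. Equation $i$ has no variable in $F_i^c$. Hence $\bar F_i=F_i$. Taking $J=\{k\}$ in (4) now excludes $k\trianglelefteq i$.

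If $J$ violates (4), some nonzero combination $v$ of the rows in $J$ has at most one nonzero entry outside $F_i$. By (5), $v$ is supported in $\bar F_i$. Lemma A.2 gives $k\trianglelefteq i$ for some $k\in J$.

If $\gamma$ is acyclic and (4) holds, Corollary 4.6 shows that $B$ is unique. If (4) fails, the row operation above gives another compatible matrix. If $\gamma$ has a directed cycle, so does permuting the rows along that cycle and rescaling.

Finally, let $\gamma$ be acyclic and satisfy (4), and let $\gamma'\in\mathcal E(\gamma)$. Since $\tau(i)\in\bar F_i=F_i$, the permutation in (3) is the identity. So the bidirected parts agree and $F'_i\subseteq F_i$. For almost every $B$ some compatible matrix is supported on $\gamma'$, and it must be $B$ itself. Hence $\gamma'=\gamma$. ∎

### B.6 Proof of Theorem 4.8

Put $\mathcal N=\mathcal G^c$ and $\mathcal N'=(\mathcal G')^c$.

*Necessity.* Take generic $B$ and generic Gaussian variances. On $\mathcal N$ use the errors of Example 2.1 with uniform $U$'s. Write a representation on $(\gamma',\mathcal G')$ as $W'=A^0W$.

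A linear form in $\epsilon$ that involves $\mathcal N$ has negative fourth cumulant. So the rows of $A^0$ indexed by $\mathcal G'$ lie in $\mathbb R^{\mathcal G}$, and $|\mathcal G'|\le|\mathcal G|$. By symmetry the sizes are equal, and these rows span $\mathbb R^{\mathcal G}$. The errors indexed by $\mathcal N'$ are then uncorrelated with $\epsilon_{\mathcal G}$, so the remaining rows of $A^0$ lie in $\mathbb R^{\mathcal N}$.

By Remark A.1, Lemma A.4 applies in both directions to the rows indexed by $\mathcal N$ and $\mathcal N'$. We obtain a bijection $\tau:\mathcal N\to\mathcal N'$ satisfying (3), with $W'_{\tau(i)}=\sum_{k\trianglelefteq i}A_{ik}W_k$.

Fix $i\in\mathcal N$ and put $u=\tau(i)$. Since $\gamma'$ is acyclic,
$$1=\{(W')^{-1}\}_{uu}=\sum_{l\in\mathcal N}(W^{-1})_{ul}(A^{-1})_{li}.$$
So for some $l$ with $i\trianglelefteq l$, the node $u$ equals $l$ or is a descendant of $l$ in $\gamma$. Also $u\in\bar F'_u=\bar F_i\subseteq\bar F_l$, so Lemma A.5 gives $u\trianglelefteq l$. Thus $u$ and $i$ both lie in $N_l$. It follows that $\tau$ maps each district in $\mathcal N$ onto itself. Hence $\mathcal N'=\mathcal N$, and the districts agree.

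Let $Y_{\mathcal N}$ be a Gaussian vector with generic covariance, independent of $\epsilon_{\mathcal G}$, and define $Y_{\mathcal G}$ by $W_{\mathcal G}Y=\epsilon_{\mathcal G}$. This is a Gaussian SEM on $\gamma_{\mathcal G}$ with generic parameters. Its conditional independences are therefore exactly the d-separations of $\gamma_{\mathcal G}$ [20].

The vector $W'_{\mathcal G}Y=\epsilon'_{\mathcal G}$ has independent coordinates and is independent of $Y_{\mathcal N}$. So $Y$ is also Markov to $\gamma'_{\mathcal G}$. Reversing the roles gives Markov equivalence.

*Sufficiency.* Apply the argument of B.2 to the rows in $\mathcal N$. For almost every $B$ it gives equations for these nodes in $\gamma'$, whose errors are functions of $\epsilon_{\mathcal N}$ and satisfy (2).

For arbitrary Gaussian errors construct $Y$ as above. It is Markov to $\gamma'_{\mathcal G}$. Regression on the parents gives rows $W'_{\mathcal G}$ such that $W'_{\mathcal G}Y$ has independent coordinates and is independent of $Y_{\mathcal N}$.

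The rows of both $W_{\mathcal G}$ and $W'_{\mathcal G}$ span the linear forms uncorrelated with $Y_{\mathcal N}$. So $W'_{\mathcal G}=ZW_{\mathcal G}$ for an invertible $Z$, and $W'_{\mathcal G}X=Z\epsilon_{\mathcal G}$ has independent Gaussian coordinates. Together, the two sets of rows give the required representation. ∎

### B.7 Proof of Theorem 4.9

*Correctness.* Let $W=I-B^*$, and write $w^T=a^TW$ and $v^T=b^TW$. By $K$-faithfulness and (2), $v^TC(w)=0$ exactly when $a$ and $b$ have separated supports. Hence
$$\operatorname{rank}C(w)=\Big|\bigcup_{k\in\operatorname{supp}a}N_k\Big|.\tag{9}$$

Any basis of $\mathbb R^p$ can be ordered as the rows of $AW$, where $A$ has nonzero diagonal. By (9), its ranks sum to at least $\sum_i|N_i|$, with equality exactly when $A\in\mathcal A$.

Step 1 minimizes the total weight over bases of $(d+1)$-sparse vectors. Indeed, among the $t$ lightest vectors of any such basis, one lies outside the span of $w_1,\dots,w_{t-1}$, and so weighs at least $\omega(w_t)$.

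The rows of $\tilde W$ in B.4 form one such basis. The support terms contribute less than $p^2$ to the weight of any basis. The greedy basis therefore has $A\in\mathcal A$ and gives at most $\sum_id_i$ directed edges.

For $A\in\mathcal A$ with nonzero diagonal, the rows $A_i$ and $A_j$ have separated supports exactly when $j\notin N_i$. So Step 3 draws a copy of the true bidirected part, and the output represents $P^*$. The comparison in B.4 now gives (3).

*Complexity.* We use the following result [1, Theorem 13.22]. Given $s$ polynomials of degree at most $D$ in $k$ variables, one can compute a point in every realizable sign pattern with $s^{k+1}D^{O(k)}$ operations. Each point is given by rational functions of a real root of a univariate polynomial.

For each $S$ of size $d+1$, apply this to tuples of $d+1$ vectors in $\mathbb R^S$, so that $k=(d+1)^2$. As polynomials, use all minors of the tuple, and the coefficients of the characteristic polynomial of $C(w)C(w)^T$ for each member $w$. They have degree at most $2pK$. For fixed $d$ they can be computed by interpolation from polynomially many moments.

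Their signs determine the weights of the members and the dimension of their span. For each value of $\omega$, the computed points therefore include vectors of that weight which span all vectors of that weight in $\mathbb R^S$. Step 1 can thus be restricted to a list of polynomial length. What remains is Gaussian elimination and one bipartite matching. ∎

## Appendix C: Proofs regarding posterior consistency

Constants $c,C>0$ may depend on $P^*$ and $p$, and may change from line to line.

**Lemma C.1.** *Assumption (A2) holds if $Q^*$ is $K$-faithful, or if $Ee^{t\|X\|}<\infty$ for some $t>0$.*

*Proof.* In the first case take $L=K+1$, and express the coordinates of $UX$ and $VX$ as linear forms in $\epsilon$. Each support from the first group is separated from each support from the second. The two unions are then separated, and (2) applies.

In the second case, the covariances of monomials of all degrees are polynomials in $(U,V)$. By Hilbert's basis theorem, finitely many of them generate the ideal of all of them. Choose $L$ to include these. If they vanish, the law of $(UX,VX)$ and the product of its marginals have the same moments. Both have exponential moments, so they coincide. ∎

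Let $\|P-P'\|_{\mathcal C}=\sup_{S\in\mathcal C}|P(S)-P'(S)|$, where $\mathcal C$ consists of intersections of at most $p$ open half-spaces.

**Lemma C.2.** *Suppose (A2) holds and $P^*$ has no representation on $\gamma$. For large $M$, every law $P$ with a representation on $\gamma$ having $B\in\mathcal B_\gamma(M)$ satisfies $\|P-P^*\|_{\mathcal C}\ge M^{-C}$.*

*Proof.* Put $Y=(I-B)X$. Let $\Delta(B)$ be the largest value of $|\operatorname{Cov}_{P^*}\{g(Y_S),h(Y_T)\}|$ over separated sets $S,T$ and monomials with $\deg g+\deg h\le L$.

This function is continuous and semialgebraic. By (A2) it is positive whenever $I-B$ is invertible. Its minimum over the compact set $\mathcal B_\gamma(M)$ is thus a positive semialgebraic function of $M$. A semialgebraic function of one variable grows at most polynomially [2, Proposition 2.6.1]. Applying this to the reciprocal, the minimum is at least $M^{-C_1}$ for large $M$.

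Clip each coordinate of $Y$ to $[-H,H]$, where $H\ge1$. For a monomial of degree at most $L$, this changes the $P^*$-expectation by at most $2E\|Y\|_\infty^{L+1}/H$. Each covariance therefore changes by at most $CM^{2L+1}/H$. With $H$ a sufficiently large power of $M$, some clipped covariance has absolute value at least $M^{-C_1}/2$ under $P^*$. Under $P$ it is zero, by (2).

The $r$th power of a clipped coordinate equals
$$(-H)^r+\int_{-H}^Hrt^{r-1}\,1\{Y_j>t\}\,dt.$$
So a clipped monomial of degree $r$ is a signed mixture of indicators of sets in $\mathcal C$, with total mass at most $3^pH^r$. The clipped covariances under $P$ and $P^*$ thus differ by at most $3^{p+1}H^L\|P-P^*\|_{\mathcal C}$. The claim follows. ∎

Let $R_n(\gamma)$ be the marginal likelihood of $\gamma$ divided by $\prod_{i\le n}f^*(X^{(i)})$. By Fubini's theorem, $E\,R_n(\gamma)\le1$.

**Lemma C.3.** *Under (A1) and (A2), if $P^*$ has a representation on $\gamma$, then $\log R_n(\gamma)\ge-O_P(n^{1-c})$.*

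*Proof.* Let $W_0=I-B_0$ belong to such a representation, and let $q$ be the density of $W_0X$. It satisfies the analogue of (A1) and has a finite second moment.

*Approximation in $L^1$.* Let $\mathcal H$ map a density to the density $q_\theta$ with the same cell probabilities. This is an $L^1$ contraction.

Put $\rho=m^{1/(p+5)}$, and let $\tilde q$ be the convolution of $q$ with a smooth compactly supported density at scale $1/\rho$. Then $\|q-\tilde q\|_1\le C\rho^{-\alpha}$. The function $\tilde q$ is bounded, has Lipschitz constant at most $C\rho$, and has mass at most $C\rho^{-2}$ outside $[-\rho,\rho]^p$.

Cells meeting this cube have diameter at most $C\rho^2/m$. Since $\log\varphi$ is Lipschitz, we have $|\tilde q-\mathcal H\tilde q|\le C\rho^3/m$ on these cells. Hence
$$\|q-\mathcal Hq\|_1\le C\big(\rho^{-\alpha}+\rho^{p+3}/m+\rho^{-2}\big)\le Cn^{-c}.$$
Likewise, a linear change of variables within $O(1/n)$ of the identity moves $\tilde q$ by at most $C(\rho^{p+2}/n+\rho^{-2})$ in $L^1$. It therefore moves $q$ by at most $Cn^{-c}$.

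The table of cell probabilities of $q$ satisfies (2). Independently replace each coordinate, with probability $1/m$, by a uniform draw from $[m]$. This preserves (2), changes the table by at most $2p/m$ in $\ell^1$, and makes every entry at least $m^{-2p}$.

By maximality, some $\theta\in\Theta_\gamma$ lies within $m^{-3p}$ of the new table. For this $\theta$ and all $B$ on $\gamma$ with $\max|B_{jk}-B_{0,jk}|\le1/n$,
$$\|f^*-f_{B,\theta}\|_1\le Cn^{-c},\qquad q_\theta(y)\ge\tfrac12m^{-p}\prod_j\varphi(y_j).\tag{10}$$
Since $|\Theta_\gamma|\le(m^{3p}+1)^{m^p}$, these pairs $(B,\theta)$ have prior mass at least $\exp(-C\sqrt n\log n)$ for large $n$.

*The likelihood ratio.* For such a pair put $\ell=\max\{\log(f^*/f_{B,\theta}),0\}$. By (10),
$$\ell(x)\le C\log n+C\log(1+\|x\|),\qquad E(1-e^{-\ell})=\int(f^*-f_{B,\theta})_+\le Cn^{-c}.$$
As $\ell\le(1+\ell)(1-e^{-\ell})$, the Cauchy–Schwarz inequality gives $E\ell\le Cn^{-c/2}\log n$.

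Let $\nu$ be the prior conditioned on these pairs. By Jensen's inequality,
$$\log R_n(\gamma)\ge-C\sqrt n\log n-\sum_{i\le n}\int\ell(X^{(i)})\,d\nu.$$
Markov's inequality applied to the nonnegative sum completes the proof. ∎

**Proof of Theorem 5.1.** Fix $\gamma_0\in\mathcal E^*$. Since $\Gamma$ is finite, it suffices to bound the posterior odds of each $\gamma\notin\mathcal E^*$ against $\gamma_0$. For all $c,C>0$,
$$n^{-c}=o(\lambda_n),\qquad\lambda_n=o\{(\log n)^{-C}\}.\tag{11}$$

Suppose first that $P^*$ has a representation on $\gamma$. Then $c(\gamma)\ge c(\gamma_0)+1$ and $R_n(\gamma)=O_P(1)$. By Lemma C.3 and (11), the log odds are at most $-n\lambda_n\{1-o_P(1)\}$.

Suppose next that it has none. By Lemma C.2, every law in the support of the prior given $\gamma$ is at $\|\cdot\|_{\mathcal C}$-distance at least $\delta_n=(\log n)^{-C}$ from $P^*$. Let $\mathbb P_n$ be the empirical measure, and let
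$$\Omega_n=\{\|\mathbb P_n-P^*\|_{\mathcal C}<\delta_n/2\}.$$
The class $\mathcal C$ has finite VC dimension. The Vapnik–Chervonenkis inequality [8, Theorem 12.5] therefore gives, for every law $P$,
$$P^n(\|\mathbb P_n-P\|_{\mathcal C}>t)\le Cn^Ce^{-nt^2/32}.$$
So $\Omega_n$ has probability tending to one under $P^*$. Under each law in the support of the prior, its probability is at most $Cn^Ce^{-n\delta_n^2/128}$.

By Fubini's theorem the same bound holds for $E\{R_n(\gamma)1_{\Omega_n}\}$. Hence $\log R_n(\gamma)\le-n\delta_n^2/256$ with probability tending to one. The log prior odds are $O(n\lambda_n)$. By Lemma C.3 and (11), the log posterior odds are below $-n\lambda_n$ with probability tending to one.

Summing over $\gamma$ proves the first assertion. The second follows from Theorem 4.4. ∎
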